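\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{set}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gen}{gen}

\begin{document}

\title[Seshadri constants without anticanonical pencils]
{Seshadri constants on rational surfaces without anticanonical pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C20, 14J26; Secondary 14M25}
\keywords{Seshadri constants, rational surfaces, log del Pezzo surfaces, toric surfaces}

\begin{abstract}
Sano expressed the Seshadri constant at a general point of a rational surface $X$ with an anticanonical pencil in terms of the Picard lattice. We prove the same formula without a pencil when the volume of $-K_X$ exceeds $9/7$. If $X$ is toric, or more generally very general among the deformations which preserve a normal crossing divisor, volume greater than $1$ suffices, and this bound is sharp. We also give a closed formula for the minimum of the Seshadri constant over all points on every rational surface with an anticanonical curve.
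\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\mathbb{C}$, and all surfaces are projective.

\begin{defn}
Let $L$ be a nef line bundle on a smooth surface $X$. Its {\em Seshadri constant} at $x\in X$ is
\[
\varepsilon(L,x):=\inf\frac{L\cdot C}{\mult_x C},
\]
where $C$ runs over the integral curves through $x$. A curve which attains the infimum is said to {\em compute} $\varepsilon(L,x)$. We write $\varepsilon_{\gen}(L)$ for the value at a very general point, and put $\varepsilon(L):=\inf_{x\in X}\varepsilon(L,x)$.
\end{defn}

Broustet \cite{Br} determined these numbers for the anticanonical bundles of del Pezzo surfaces. Sano \cite{San} treated every ample $L$ on a rational surface with $h^0(X,-K_X)\ge 2$. His formula is
\begin{equation}\label{sano}
\varepsilon_{\gen}(L)=\min\{A(L),\,-K_X\cdot L\}.
\end{equation}
Here $A(L)$ is the infimum of $L\cdot D/m$ over all $D\in\Pic X$ and integers $m\ge1$ with
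\begin{equation}\label{class}
D^2=m^2-1,\qquad -K_X\cdot D=m+1,\qquad L\cdot D>0 .
\end{equation}
These pairs are the numerical $-1$-classes on the blow-up of $X$ at a point. Thus the right side of \eqref{sano} depends only on the lattice $\Pic X$ and the vectors $K_X$ and $L$.

The proof in \cite{San} relies on an anticanonical curve through the point. Without such a curve two new phenomena occur. First, the Seshadri constant can be irrational: Laface and Ugaglia \cite{LU2} found examples on the blow-up of $\mathbb{P}^2$ at nine very general points and on a log del Pezzo surface of degree $4/5$. Secondly, the blow-up at a general point can contain a $-2$-curve which meets the exceptional curve, even for a toric surface \cite[Theorem 1]{LU1}. Criteria for rationality are given in \cite{HKW,KMR,LU1}, but they do not give a formula for all $L$.

We replace the pencil by a condition on the anticanonical volume
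\[
\vol(-K_X)=\limsup_{n\to\infty}\frac{2\,h^0(X,-nK_X)}{n^2}.
\]
On the minimal resolution of a log del Pezzo surface $\bar X$ it equals $K_{\bar X}^2$. We call $X$ {\em generic} if it is very general among the deformations which preserve some simple normal crossing divisor (Definition \ref{generic}). All smooth toric surfaces are generic. So is the minimal resolution of a very general equisingular deformation of any log del Pezzo surface. Our main result is the following; the precise statement is Theorem \ref{main}.

\begin{thm}\label{mainintro}
Let $X\not\simeq\mathbb{P}^2$ be a smooth rational surface. Suppose that $\vol(-K_X)>9/7$, or that $X$ is generic and $\vol(-K_X)>1$. Then, for every ample line bundle $L$ and a general point $x\in X$,
\[
\varepsilon(L,x)=A(L)<-K_X\cdot L .
\]
The infimum $A(L)$ is attained with $m\le M_L$, where $M_L$ is an explicit function of $L^2$ and $K_X\cdot L$.

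The bound $1$ is sharp: formula \eqref{sano} fails on a generic surface with $\vol(-K_X)=1$.
\end{thm}

The theorem covers infinitely many surfaces with no anticanonical pencil. Our bound $M_L$ does not depend on the Picard number and is also valid in Sano's situation, where an explicit bound was given in general only for $K_X^2\ge0$.

If $\vol(-K_X)>1$, the blow-up of $X$ at a point is a Mori dream surface by \cite{TVV} (see \cite{Cut} for weighted projective planes), so the rationality of $\varepsilon(L,x)$ is known. For toric surfaces, Kurano \cite{Kur} showed in many cases that the negative curve on the blow-up is rational. The new point in Theorem \ref{mainintro} is that the relevant curves are $-1$-curves, which is what makes the formula numerical. We have not been able to remove the word ``generic'' when $1<\vol(-K_X)\le 9/7$; see Remark \ref{open}.

If all rational curves are allowed in place of $-1$-classes, we obtain a formula at an arbitrary point, under a hypothesis which is necessary and sufficient (Theorem \ref{anypoint}). For the minimum over all points, a single anticanonical curve is enough.

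\begin{thm}\label{globalintro}
Let $X$ be a smooth rational surface with $|{-}K_X|\neq\emptyset$ or $\vol(-K_X)\ge1$, and let $L$ be ample. Let $\ell(L)$ be the least $L$-degree of a smooth rational curve on $X$. Then
\[
\varepsilon(L)=\begin{cases}
\min\{\ell(L),\,-\tfrac12K_X\cdot L\}&\text{if $|{-}K_X|$ has a singular integral member,}\\
\min\{\ell(L),\,-K_X\cdot L\}&\text{otherwise.}
\end{cases}
\]
\end{thm}

\subsection*{The contents of this note}
Section \ref{state} states the formulas at an arbitrary point and at a general point, and Section \ref{proof} proves them. In \ref{first} we use adjoint divisors to reduce to smooth rational curves on the blow-up. In \ref{boundsub} we bound the multiplicities. In \ref{final} we exclude curves of self-intersection at most $-2$. For generic surfaces the Bogomolov--Sommese vanishing theorem takes over the role of the anticanonical pencil. The counterexample of volume $1$ is constructed in \ref{examples}. Sections \ref{globalstate} and \ref{globalproof} treat Theorem \ref{globalintro}.

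\section{Notation}

For a point $x$ on a smooth surface $X$, let $\pi\colon Y=\tilde X(x)\to X$ be the blow-up at $x$ and $E$ its exceptional curve. Then $\varepsilon(L,x)$ is the largest $s$ for which $\pi^*L-sE$ is nef, and so $\varepsilon(L,x)\le\sqrt{L^2}$. The strict transform of a curve $C\subset X$ is denoted by $\tilde C$. For $k\ge1$, a {\em $-k$-curve} is a smooth rational curve of self-intersection $-k$. We abbreviate ``simple normal crossing'' to ``snc''.

If $C$ is an integral curve on a smooth rational surface $S$, the adjunction sequence gives
\begin{equation}\label{adjoint}
h^0(S,K_S+C)=p_a(C).
\end{equation}

\section{An explicit formula without a pencil}\label{state}

\begin{set}\label{setting}
Let $X\not\simeq\mathbb{P}^2$ be a smooth rational surface and $L$ an ample line bundle on $X$. Put $\delta:=-K_X\cdot L$. Let $\Phi$ be the set of pairs $(D,m)\in\Pic X\times\mathbb{Z}_{>0}$ which satisfy \eqref{class}. By the Hodge index theorem it does not depend on $L$. It contains $(F,1)$ for a fibre $F$ of a ruling of $X$. For $M\ge1$, put
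\[
A_M(L):=\min\left\{\frac{L\cdot D}{m}\ \middle|\ (D,m)\in\Phi,\ m\le M\right\}.
\]
This is a finite computation, because only finitely many classes $D$ have given values of $D^2$ and $L\cdot D$.

For $x\in X$, let $R(L,x)$ be the infimum of $L\cdot C/\mult_xC$ over the curves $C$ through $x$ such that $\tilde C$ is a $-k$-curve for some $k\ge1$.
\end{set}

We begin with an arbitrary point. For the case $|{-}K_Y|\ne\emptyset$, compare \cite[Section 4.1]{San} and \cite[Proposition 2.6]{HJSS}.

\begin{thm}\label{anypoint}
In Setting \ref{setting}, let $x\in X$ be any point.
\begin{enumerate}
\item[(i)] If $\varepsilon(L,x)<\delta$, then $\varepsilon(L,x)$ is computed by a curve $C$ such that $\tilde C$ is a $-k$-curve for some $k\ge1$.
\item[(ii)] The equality
\[
\varepsilon(L,x)=\min\{R(L,x),\,-K_X\cdot L\}
\]
holds for all ample $L$ if and only if $-K_Y$ is pseudoeffective. In this case $\varepsilon(L,x)$ is rational.
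\item[(iii)] Suppose that $\vol(-K_X)\ge1$ or $h^0(X,-K_X)\ge2$. Then $-K_Y$ is pseudoeffective for every $x$. The function $x\mapsto\varepsilon(L,x)$ takes finitely many values, and it equals $\varepsilon_{\gen}(L)$ on a nonempty Zariski open subset.
\end{enumerate}
\end{thm}

\begin{defn}\label{generic}
Consider a log smooth family $(X_t,Z_t)_{t\in T}$ of rational surfaces with snc divisors over a connected complex manifold $T$. Assume that the Kodaira--Spencer maps
\[
T_tT\longrightarrow H^1(X_t,T_{X_t}(-\log Z_t))
\]
are surjective. We allow $Z_t$ to be empty and $T$ to be a point. A surface is {\em generic} if it is the fibre $X_t$ of such a family over a very general point $t$.
\end{defn}

\begin{rem}
If $H^1(X,T_X(-\log Z))=0$ for some snc divisor $Z$, then $X$ is generic. This holds for the boundary of a smooth toric surface, since $T_X(-\log Z)$ is then trivial. If $-K_X$ is big, then $H^2(X,T_X(-\log Z))=0$ for every snc divisor $Z$, by Serre duality and Fact \ref{BS} below. Hence the Kuranishi family of $(X,Z)$ is a family as in Definition \ref{generic}. This applies to the minimal resolution of a log del Pezzo surface with its exceptional divisor.
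\end{rem}

\begin{thm}\label{main}
In Setting \ref{setting}, assume one of the following conditions.
\begin{enumerate}
\item[(a)] $\vol(-K_X)>9/7$.
\item[(b)] $\vol(-K_X)>1$ and $X$ is generic.
\item[(c)] $h^0(X,-K_X)\ge2$.
\end{enumerate}
Set
\[
M_L:=\begin{cases}
\dfrac{\delta^2+1}{2\delta}&\text{if }\delta\le\sqrt{L^2},\\[3mm]
\max\left\{1,\ \dfrac{3\sqrt{L^2}}{\delta-\sqrt{L^2}}\right\}&\text{if }\delta>\sqrt{L^2}.
\end{cases}
\]
Then there is a nonempty Zariski open subset $U_L\subset X$ such that
\[
\varepsilon(L,x)=\min\{A_{M_L}(L),\,\delta\}=\min\{A(L),\,\delta\}\qquad(x\in U_L).
\]
In the cases {\rm(a)} and {\rm(b)}, this number is less than $\delta$.
\end{thm}

In the case (c) the formula is Sano's, and only the bound $M_L$ is new.

\begin{rem}\label{open}
Example \ref{counter} shows that the strict inequality in (b) is necessary. We do not know whether the formula holds for every non-generic $X$ with $1<\vol(-K_X)\le9/7$. By Lemma \ref{numerical}, it can fail on such a surface only because of a $-2$-curve $\tilde C$ whose multiplicity $m=\tilde C\cdot E$ satisfies $m\ge3$ and $\vol(-K_X)\le m^2/(m^2-2)$.
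\end{rem}

\begin{rem}\label{nef}
Formula \eqref{sano} passes from ample to nef classes $L$, with the same set $\Phi$. Indeed, we apply it to $L+\eta H$, where $H$ is ample and $\eta\in\mathbb{Q}_{>0}$, and take the infimum over $\eta$. Thus Theorem \ref{main} also applies to polarisations of singular log del Pezzo surfaces.
\end{rem}

\section{Proof of Theorems \ref{anypoint} and \ref{main}}\label{proof}

\subsection{First reduction}\label{first}

The following observation is as in \cite{San}.

\begin{lem}\label{effective}
Let $(D,m)\in\Phi$ and $x\in X$. Then some member of $|D|$ has multiplicity at least $m$ at $x$. In particular $\varepsilon(L,x)\le A(L)$.
\end{lem}

\begin{proof}
Since $D^2\ge0$ and $L\cdot D>0$, the class $D$ is pseudoeffective. As $K_X$ is not pseudoeffective, $h^2(D)=h^0(K_X-D)=0$. Riemann--Roch gives $h^0(D)\ge 1+m(m+1)/2$.
\end{proof}

The use of \eqref{adjoint} in the next proof is classical; see for example \cite{LT}.

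\begin{proof}[Proof of Theorem \ref{anypoint}]
Put $\varepsilon:=\varepsilon(L,x)>0$ and $N:=\pi^*L-\varepsilon E$. The class $N$ is nef but not ample, and
\begin{equation}\label{KN}
-K_Y\cdot N=\delta-\varepsilon .
\end{equation}

(i) We have $K_Y\cdot N<0$. We first find a $-k$-curve $\Gamma$ with $N\cdot\Gamma=0$.

Suppose that $N^2>0$. The Nakai criterion for real classes \cite[Theorem 2.3.18]{Laz} gives an integral curve $\Gamma$ with $N\cdot\Gamma=0$. We have $\Gamma^2<0$ by the Hodge index theorem. Since $N\cdot(K_Y+\Gamma)<0$, the divisor $K_Y+\Gamma$ has no sections. Hence $p_a(\Gamma)=0$ by \eqref{adjoint}.

Suppose that $N^2=0$. By the cone theorem, $N=N'+\sum a_i\Gamma_i$, where $N'$ is pseudoeffective, $K_Y\cdot N'\ge0$, $a_i>0$, and the curves $\Gamma_i$ span $K_Y$-negative extremal rays. The sum is nonempty because $K_Y\cdot N<0$. As $N$ is nef and $N^2=0$, we get $N\cdot\Gamma_i=0$. The Picard number of $Y$ is at least $3$, so each $\Gamma_i$ is a $-1$-curve.

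In both cases $\Gamma\ne E$, since $N\cdot E>0$. The curve $C:=\pi(\Gamma)$ satisfies $0<L\cdot C=\varepsilon\mult_xC$. So it passes through $x$ and computes $\varepsilon$.

(ii) If $-K_Y$ is pseudoeffective, then $\varepsilon\le\delta$ by \eqref{KN}. The formula and the rationality follow from (i). Conversely, suppose that $\varepsilon(L,x)\le-K_X\cdot L$ for all ample $L$. Every ample line bundle on $Y$ has the form $\pi^*L-sE$ with $L$ ample and $s\le\varepsilon(L,x)$. Its intersection with $-K_Y$ is $-K_X\cdot L-s\ge0$. Hence $-K_Y$ is pseudoeffective.

(iii) If $h^0(-K_X)\ge2$, then $-K_Y$ is effective. Counting the conditions imposed by a multiple point gives
\begin{equation}\label{volume}
\vol(-\pi^*K_X-sE)\ge\vol(-K_X)-s^2\qquad(s\ge0).
\end{equation}
So $-K_Y$ is pseudoeffective if $\vol(-K_X)\ge1$, and it is big if $\vol(-K_X)>1$.

By (ii), $e:=\varepsilon_{\gen}(L)$ is rational and $e\le\min\{\delta,\sqrt{L^2}\}$. Choose an integer $n>0$ with $ne\in\mathbb{Z}$. Then
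\[
h^0(nL)\ge1+\frac{n^2L^2+n\delta}{2}>\frac{ne(ne+1)}2 .
\]
Thus, for every $x$, some member of $|nL|$ has multiplicity at least $ne$ at $x$. An integral curve $C$ with $L\cdot C<e\mult_xC$ is a component of that member, so $L\cdot C\le nL^2$. Such curves lie in finitely many classes, and their multiplicities are bounded in terms of $p_a(C)$. Therefore $\varepsilon(L,x)$ takes finitely many values.

For each of these finitely many pairs of a class $C$ and a multiplicity $m$, the set of $x$ with $h^0(\pi^*C-mE)>0$ is closed and misses the very general points. On the complement of the union of these sets we have $\varepsilon(L,x)=e$.
\end{proof}

\subsection{Bound of multiplicities}\label{boundsub}

\begin{lem}\label{pseff}
Let $S$ be a smooth rational surface and $B\subset S$ an integral curve with a point $y$ of multiplicity $m\ge1$. If $B^2\ge m$, then $K_S+\frac3mB$ is pseudoeffective.
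\end{lem}

\begin{proof}
Suppose not, and run the minimal model program for $K_S+\frac3mB$. The curve $B$ and its images are nef, so every ray which is contracted is negative for the canonical class. Hence the program contracts $-1$-curves and ends with $\mathbb{P}^2$ or a $\mathbb{P}^1$-bundle. Let $F$ be the pull-back to $S$ of a line or of a fibre, respectively. Then $(K_S+\frac3mB)\cdot F<0$ and $-K_S\cdot F\le3$, so $B\cdot F<m$.

Take a member of $|F|$ through $y$. If it does not contain $B$, then $B\cdot F\ge m$. If it contains $B$, then $B\cdot F\ge B^2\ge m$ since $B$ is nef. This is a contradiction.
\end{proof}

\begin{lem}\label{bound}
In Setting \ref{setting}, suppose that $\varepsilon:=\varepsilon(L,x)<\delta$ is computed by a curve $C$ such that $\tilde C$ is a $-1$-curve. Then $m:=\mult_xC\le M_L$.
\end{lem}

\begin{proof}
We have $C^2=m^2-1$ and $0<L\cdot C\le m\delta-1$. If $\delta\le\sqrt{L^2}$, the Hodge index theorem gives
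\[
(m^2-1)\delta^2\le C^2L^2\le(m\delta-1)^2,
\]
that is, $2m\delta\le\delta^2+1$.

Let $\delta>\sqrt{L^2}$. We may assume that $m\ge2$. Let $Y\to S$ be the contraction of $\tilde C$, and let $B$ be the image of $E$. Then $B$ has a point of multiplicity $m$, and $B^2=m^2-1\ge m$. The nef class $\pi^*L-\varepsilon E$ is orthogonal to $\tilde C$, so it is the pull-back of a nef class $N$ on $S$. We have $N\cdot B=\varepsilon$ and $N\cdot K_S=\varepsilon-\delta$. Lemma \ref{pseff} now gives
\[
m(\delta-\varepsilon)\le3\varepsilon .
\]
The assertion follows from $\varepsilon\le\sqrt{L^2}$.
\end{proof}

\subsection{Final reduction}\label{final}

It remains to exclude $-k$-curves with $k\ge2$ at a very general point. We use two known results.

\begin{fact}[{\cite{EL}, \cite[Lemma 1]{Xu}; see also \cite{KSS}}]\label{xu}
Let $x$ be a very general point of a smooth surface, and let $C$ be an integral curve of multiplicity $m\ge1$ at $x$. Then $C^2\ge m(m-1)$, and the inequality is strict if $m\ge2$.
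\end{fact}

\begin{fact}[{Bogomolov--Sommese, \cite[Corollary 6.9]{EV}}]\label{BS}
Let $W$ be an snc divisor on a smooth surface $S$, and let $\mathcal{A}$ be a big line bundle. Then every homomorphism $\mathcal{A}\to\Omega^1_S(\log W)$ is zero.
\end{fact}

\begin{lem}\label{numerical}
Let $x\in X$ be very general, and let $C$ be a curve of multiplicity $m\ge1$ at $x$. Suppose that $\tilde C$ is a $-k$-curve with $k\ge2$. Then $m\ge3$ and $C$ is nef. If moreover $\vol(-K_X)\ge1$, then $k=2$ and
\[
\vol(-K_X)\le\frac{m^2}{m^2-2}\le\frac97 .
\]
\end{lem}

\begin{proof}
We have $C^2=m^2-k$ and $-K_X\cdot C=m+2-k$. Fact \ref{xu} gives $k\le m-1$. Thus $m\ge3$ and $C^2>0$.

Assume that $\vol(-K_X)\ge1$, and let $P$ be the positive part of the Zariski decomposition of $-K_X$. Then $P^2=\vol(-K_X)$ and
\[
m+2-k\ge P\cdot C\ge\sqrt{\vol(-K_X)\,(m^2-k)} .
\]
Since $m^2-k>(m-1)^2$, this forces $k=2$. The bound on the volume follows.
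\end{proof}

\begin{prop}\label{exclude}
Assume {\rm(a)}, {\rm(b)} or {\rm(c)} of Theorem \ref{main}, and let $x\in X$ be very general. Then no $-k$-curve with $k\ge2$ on $Y$ meets $E$.
\end{prop}

\begin{proof}
Suppose that $\Gamma=\tilde C$ is such a curve, and put $m:=\Gamma\cdot E\geq 1$. Under (a) this contradicts Lemma \ref{numerical}.

For the other two cases we show first that $\Gamma$ deforms with $Y$. Under (b), let $(X,Z)$ be a very general fibre of a family as in Definition \ref{generic}. Consider the blow-ups of the fibres $X_t$ at the points of $X_t\setminus Z_t$, which form a family parametrised by the pairs $(t,x)$. Under (c), put $Z=\emptyset$ and let only $x$ vary.

The line bundles on the fibres extend locally over the parameter space, and there are countably many of them. At a very general parameter, the function $h^0$ is therefore locally constant for each of them, and all sections extend to nearby fibres. In particular $\Gamma$ extends. Let $N_\Gamma$ be its normal bundle. It follows that the obstruction map
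\[
\mathrm{ob}\colon H^1(Y,T_Y(-\log Z))\longrightarrow H^1(Y,T_Y)\longrightarrow H^1(\Gamma,N_\Gamma)
\]
vanishes on all Kodaira--Spencer classes of this family.

The sequence $0\to T_Y(-\log Z)\to\pi^*T_X(-\log Z)\to\mathcal{O}_E(1)\to0$ gives an exact sequence
\begin{equation}\label{KS}
T_xX\longrightarrow H^1(Y,T_Y(-\log Z))\longrightarrow H^1(X,T_X(-\log Z))\longrightarrow0 .
\end{equation}
The image of $T_xX$ consists of the Kodaira--Spencer classes obtained by moving $x$ in $X$.

\medskip
\noindent{\bf Case (b).}
By Definition \ref{generic} and \eqref{KS}, every element of $H^1(Y,T_Y(-\log Z))$ is a Kodaira--Spencer class of the family. Hence $\mathrm{ob}=0$.

Inside the sheaf of rational $1$-forms on $Y$, put
\[
\mathcal{W}:=\Omega^1_Y(\log Z)+\Omega^1_Y(\log\Gamma).
\]
The curve $\Gamma$ is not a component of $Z$, because $x\notin Z$. So the residue along $\Gamma$ gives an exact sequence
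\begin{equation}\label{residue}
0\longrightarrow\Omega^1_Y(\log Z)\longrightarrow\mathcal{W}\longrightarrow\mathcal{O}_\Gamma\longrightarrow0 .
\end{equation}
It is the push-out of $0\to\Omega^1_Y\to\Omega^1_Y(\log\Gamma)\to\mathcal{O}_\Gamma\to0$, which in turn is obtained by dualising $0\to T_Y(-\log\Gamma)\to T_Y\to N_\Gamma\to0$. Tensor \eqref{residue} with $K_Y$. By Serre duality, the connecting homomorphism
\[
H^0(\Gamma,K_Y|_\Gamma)\longrightarrow H^1(Y,\Omega^1_Y(\log Z)\otimes K_Y)
\]
is, up to sign, the transpose of $\mathrm{ob}$. So it is zero.

Since $\Gamma\simeq\mathbb{P}^1$ and $K_Y\cdot\Gamma=k-2\ge0$, the bundle $K_Y|_\Gamma$ has a nonzero section. This section lifts to a nonzero homomorphism
\[
\mathcal{O}_Y(-K_Y)\longrightarrow\mathcal{W}.
\]
Let $g\colon Y'\to Y$ be a log resolution of $Z+\Gamma$, and let $W$ be the reduced total transform of $Z+\Gamma$. Local sections of $\Omega^1_Y(\log Z)$ and of $\Omega^1_Y(\log\Gamma)$ pull back to forms with logarithmic poles along $W$. We obtain a nonzero homomorphism
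\[
g^*\mathcal{O}_Y(-K_Y)\longrightarrow\Omega^1_{Y'}(\log W).
\]
But $-K_Y$ is big by \eqref{volume}. This contradicts Fact \ref{BS}.

\medskip
\noindent{\bf Case (c).}
For completeness we give an infinitesimal version of Sano's argument. Let $\sigma_X$ be a nonzero section of $-K_X$ which vanishes at $x$, and let $\sigma$ be the induced section of $-K_Y$. By Lemma \ref{numerical}, $C$ is nef and $-K_X\cdot C=m+2-k<C^2$. Hence $\sigma_X$ does not vanish identically on $C$. Since $-K_Y\cdot\Gamma=2-k$, we get $k=2$, and $\sigma$ has no zeros on $\Gamma$.

Contraction with $\sigma$ is a map $\Omega^1_Y\to T_Y$. Let $\xi\in H^1(Y,T_Y)$ be the image of $c_1(E)\in H^1(Y,\Omega^1_Y)$. As $\sigma_X(x)=0$, the composite $\Omega^1_Y\to T_Y\to\pi^*T_X$ extends to $\Omega^1_Y(\log E)=(\pi^*\Omega^1_X)(E)$. The class $c_1(E)$ vanishes in $H^1(Y,\Omega^1_Y(\log E))$. So $\xi$ comes from $T_xX$ in \eqref{KS}, and $\mathrm{ob}(\xi)=0$.

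On the other hand, the composite $\Omega^1_Y\to T_Y\to N_\Gamma$ factors through an isomorphism $\Omega^1_\Gamma\simeq N_\Gamma$. Under it, $\mathrm{ob}(\xi)$ corresponds to $c_1(E|_\Gamma)$. This class has degree $m\ne0$, a contradiction.
\end{proof}

\begin{rem}
The argument in the case (b) is a variant of the vanishing of local-to-global obstructions on log del Pezzo surfaces; compare \cite[Proposition 3.1]{HP}. The volume is used only to know that $-K_Y$ is big.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{anypoint}(iii), it is enough to treat a very general point $x$. Put $\varepsilon:=\varepsilon(L,x)$. Theorem \ref{anypoint} and Lemma \ref{effective} give
\[
\varepsilon\le\min\{A(L),\delta\}\le\min\{A_{M_L}(L),\delta\}.
\]
If $\varepsilon=\delta$, we are done. Otherwise, by Theorem \ref{anypoint}(i) and Proposition \ref{exclude}, $\varepsilon$ is computed by a curve $C$ such that $\tilde C$ is a $-1$-curve. Then $(C,\mult_xC)\in\Phi$, and $\mult_xC\le M_L$ by Lemma \ref{bound}. Hence $\varepsilon\ge A_{M_L}(L)$.

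In the cases (a) and (b), $-K_Y$ is big. It therefore has positive intersection with every nonzero nef class, and \eqref{KN} gives $\varepsilon<\delta$.
\end{proof}

\subsection{Examples}\label{examples}

We first give surfaces to which Theorem \ref{main} applies and the theorem of \cite{San} does not.

\begin{eg}
Let $b\ge9$ be prime to $10$, and let $X$ be the minimal resolution of $\mathbb{P}(5,b,3b-10)$. It is toric, and
\[
\vol(-K_X)=\frac{(4b-5)^2}{5b(3b-10)}>1 .
\]
Hence (b) holds. A monomial $x^iy^jz^l$ of the anticanonical degree $4b-5$ has $j\le3$, $l\le1$ and $j+3l\equiv4\pmod 5$. So it is $xyz$, and $h^0(X,-K_X)=1$.
\end{eg}

\begin{eg}\label{hexagon}
Let $S$ be the del Pezzo surface of degree $6$. We view it as the toric compactification of $\{uvw=1\}\subset(\mathbb{C}^*)^3$, with
\[
H^0(S,-K_S)=\langle1,u^{\pm1},v^{\pm1},w^{\pm1}\rangle .
\]
Let $\zeta$ be a primitive cube root of unity, and put $r(u,v,w):=(\zeta u,\zeta v,\zeta w)$. The fixed points of $r$ are the six torus fixed points, and the only invariant anticanonical sections are the constants. So the minimal resolution $X$ of $S/\langle r\rangle$ has $\vol(-K_X)=2$ and $h^0(X,-K_X)=1$. It satisfies (a).
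\end{eg}

The next example completes the proof of Theorem \ref{mainintro}.

\begin{eg}\label{counter}
{\em There is a generic surface $X$ with $\vol(-K_X)=1$, and an ample line bundle $L$ on it, such that $\varepsilon_{\gen}(L)<\min\{A(L),-K_X\cdot L\}$.}

We keep the notation of Example \ref{hexagon}. Put $s(u,v,w):=(u^{-1},v^{-1},w^{-1})$ and $G:=\langle r,s\rangle\simeq\mathfrak{S}_3$. The involution $s$ exchanges opposite boundary curves of $S$. Its fixed points are the four points of the torus with coordinates $\pm1$. Hence there are six points with stabiliser $\langle r\rangle$, twelve points with stabiliser of order two, and $G$ acts freely elsewhere.

Let $q\colon S\to\bar X:=S/G$ be the quotient. Then $\bar X$ is a log del Pezzo surface with $K_{\bar X}^2=1$. It has three points of type $\frac13(1,1)$ and four points of type $A_1$. Let $\nu\colon X\to\bar X$ be the minimal resolution and $Z$ its exceptional divisor. We have $\vol(-K_X)=1$. For quotient singularities one has $R\nu_*T_X(-\log Z)=T_{\bar X}$, so
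\[
H^1(X,T_X(-\log Z))=H^1(\bar X,T_{\bar X})=H^1(S,T_S)^G=0 .
\]
Thus $X$ is generic.

Let $p=(u_0,v_0,w_0)\in S$ be general. The equations
\begin{equation}\label{abc}
au_0+bv_0+cw_0=0,\qquad au_0^{-1}+bv_0^{-1}+cw_0^{-1}=0
\end{equation}
determine a point $(a:b:c)$ with $abc\ne0$. For fixed $(a:b:c)$ with $abc\neq0$, they describe the intersection of a line and a smooth conic in the coordinates $(u_0:v_0:w_0)$. So the map $p\mapsto(a:b:c)$ is generically finite, hence dominant. Put $f:=au+bv+cw$, and let $\Theta\in|{-}K_S|$ be the curve $f-s^*f=0$. It is a general member of the net spanned by
\[
u-u^{-1},\qquad v-v^{-1},\qquad w-w^{-1}.
\]
The base scheme of this net consists of the four reduced fixed points of $s$. Hence $\Theta$ is smooth. It is irreducible because it is ample, and it avoids all other points with nontrivial stabiliser.

By \eqref{abc} and the relation $r^*f=\zeta f$, both $f$ and $s^*f$ vanish on the orbit $Gp$. So the three distinct curves $\Theta$, $r\Theta$ and $r^2\Theta$ pass through $p$. Since $s\Theta=\Theta$, the curve $\bar C:=q(\Theta)$ satisfies
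\[
q^*\bar C=\Theta+r\Theta+r^2\Theta\sim-3K_S .
\]
Therefore $\bar C^2=9$ and $-K_{\bar X}\cdot\bar C=3$, and $\bar C$ has multiplicity $3$ at the general point $x:=q(p)$.

The curve $\bar C$ avoids the points of type $\frac13(1,1)$. Of the three curves above, only $\Theta$ passes through the fixed points of $s$. So the strict transform of $\bar C$ on $X$ is $C=\nu^*\bar C-\frac12(Z_1+\dots+Z_4)$, where the $Z_i$ are the exceptional $-2$-curves. We obtain
\[
C^2=7,\qquad-K_X\cdot C=3,\qquad\mult_xC=3 .
\]
In other words, $C$ is nef and $\tilde C$ is a $-2$-curve.

Let $(D,m)\in\Phi$, and take a member of $|D|$ as in Lemma \ref{effective}. We have $C\cdot D\ge3m$ if it does not contain $C$, and $C\cdot D\ge7$ if it does. So $C\cdot D/m\ge3$ for $m\le2$. For $m\ge3$ the Hodge index theorem gives
\[
\frac{C\cdot D}{m}\ge\frac{\sqrt{7(m^2-1)}}{m}\ge\frac{\sqrt{56}}3 .
\]
Fix an ample divisor $H$ and put $L:=nC+H$. For large $n$ we get
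\[
\varepsilon_{\gen}(L)\le\frac{7n+H\cdot C}{3}<\frac{\sqrt{56}}3\,n\le\min\{A(L),-K_X\cdot L\}.
\]
\end{eg}

\section{The minimum over all points}\label{globalstate}

Put $c(X):=2$ if $|{-}K_X|$ contains a singular integral curve, and $c(X):=1$ otherwise. As in the introduction, $\ell(L)$ is the least $L$-degree of a smooth rational curve on $X$.

\begin{thm}\label{global}
Let $X$ be any smooth rational surface and $L$ an ample line bundle. Put $\delta:=-K_X\cdot L$.
\begin{enumerate}
\item[(I)] We have $\min\{\varepsilon(L),\delta\}=\min\{\ell(L),\delta/c(X)\}$.
\item[(II)] If $|{-}K_X|\ne\emptyset$ or $\vol(-K_X)\ge1$, then $\varepsilon(L)=\min\{\ell(L),\delta/c(X)\}$. In particular $2\varepsilon(L)$ is an integer.
\end{enumerate}
\end{thm}

Part (II) is Theorem \ref{globalintro}. For the anticanonical bundle of a del Pezzo surface it agrees with the computation in \cite{Br}. For lower bounds on $\varepsilon(L)$ on blow-ups of $\mathbb{P}^2$ at points of a curve of low degree, see \cite{Jac}.

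\section{Proof of Theorem \ref{global}}\label{globalproof}

The theorem is clear for $\mathbb{P}^2$, so we assume that $X\not\simeq\mathbb{P}^2$. We replace a singular curve by an adjoint curve, and allow the point to change.

\begin{lem}\label{descent}
Let $C\subset X$ be an integral curve with a point of multiplicity $m\ge2$. Then either $m=2$ and $C\in|{-}K_X|$, or some member of $|K_X+C|$ has a point of multiplicity at least $m-1$.
\end{lem}

\begin{proof}
Put $M:=K_X+C$ and $j:=m-2$. By \eqref{adjoint}, $h^0(M)=p_a(C)\ge\binom m2$. The number $\binom m2$ is the rank of the bundle $J^j(M)$ of $j$-jets. Suppose that no member of $|M|$ has a point of multiplicity at least $m-1$. Then the evaluation map
\[
H^0(X,M)\otimes\mathcal{O}_X\longrightarrow J^j(M)
\]
is injective on every fibre. Hence it is an isomorphism.

If $j=0$, then $M$ is trivial, which is the first alternative. Let $j\ge1$. From
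\[
0=c_1(J^j(M))=\binom{j+2}2M+\binom{j+2}3K_X
\]
we get $M\equiv-\frac j3K_X$. So $M\cdot F=2j/3$ for a smooth fibre $F$ of a ruling of $X$. But the evaluation map is surjective, so some section of $M$ restricts to a section of $M|_F$ with a zero of order exactly $j$. This gives $M\cdot F\ge j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
(I) If $\delta\le0$, then $c(X)=1$ and both sides equal $\delta$. Let $\delta>0$, and put $\beta:=\min\{\ell(L),\delta/c(X)\}$. The definitions give $\min\{\varepsilon(L),\delta\}\le\beta\le\delta$. It remains to show that $\varepsilon(L)\ge\beta$.

Suppose not. Among the integral curves $C$ which have a point of multiplicity $m$ with $L\cdot C<\beta m$, choose one of least degree $L\cdot C$.

Suppose that $m=1$. Then $L\cdot(K_X+C)<\beta-\delta\le0$, so $p_a(C)=0$ by \eqref{adjoint}. Hence $L\cdot C\ge\ell(L)\ge\beta$, a contradiction.

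Suppose that $m\ge2$. The first alternative of Lemma \ref{descent} would give $c(X)=2$ and $L\cdot C=\delta\ge2\beta$, which is false. So there are $D\in|K_X+C|$ and $y\in X$ with $\mult_yD\ge m-1$. We have
\[
L\cdot D=L\cdot C-\delta<\beta(m-1)\le\beta\mult_yD .
\]
Hence some component $C'$ of $D$ satisfies $L\cdot C'<\beta\mult_yC'$. Since $L\cdot C'\le L\cdot D<L\cdot C$, this contradicts the choice of $C$.

(II) By (I), it is enough to show that $\varepsilon(L)\le\delta$. If $|{-}K_X|\ne\emptyset$, we have $\varepsilon(L,x)\le\delta$ at any point $x$ of an anticanonical curve. If $\vol(-K_X)\ge1$, this inequality holds at every point by Theorem \ref{anypoint}.
\end{proof}

\end{document}
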